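\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Homoclinic flows, an explicit rank-one construction\\
and Poisson suspensions with simple spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Ryzhikov's theorem that some mixing
Poisson suspension with simple singular spectrum has a Bernoulli homoclinic
flow. The base transformation is one explicit rank-one construction.
For its spectral measure, a law of large numbers recovers almost every
unordered tuple $z_1,\dots,z_d$ from the product $z_1\cdots z_d$. This gives
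simplicity and singularity of the spectrum together. The flow is a translation
of a strip, and it exists for every mixing Poisson suspension.

\medskip
MSC: Primary 28D05; Secondary 37A30, 37A40.

Keywords: homoclinic group, Poisson suspension, rank one, Sidon construction,
simple spectrum, singular spectrum.
\end{abstract}

\section{Introduction}

Let $(X,\mu)$ be isomorphic to the line with Lebesgue measure. An automorphism
$T$ of this space is called \emph{mixing} if
$$\mu(T^nA\cap B)\to0,\qquad |n|\to\infty,$$
whenever $A$ and $B$ have finite measure. Applying $T$ to every point of a
Poisson configuration of intensity $\mu$ gives the \emph{Poisson suspension}
$T_*$, an automorphism of a probability space $(X_*,\mu_*)$. Its Koopman
operator is equivalent to
$$\exp(U)=\bigoplus_{d\ge0}U^{\odot d},$$
the sum of the symmetric tensor powers of the operator $Uf=f\circ T^{-1}$.

An automorphism $S$ is \emph{homoclinic} to $T$ if
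$$T^{-n}ST^n\to Id,\qquad |n|\to\infty,$$
in the sense of strong convergence of Koopman operators. A flow is homoclinic
to $T$ if all its elements are. Gordin \cite{G} introduced the group of
homoclinic automorphisms and asked whether it can be ergodic when $T$ preserves
a probability measure and has zero entropy. King \cite{K} showed that it can.
Ryzhikov \cite[Theorem 6.2]{R14} proved much more: \emph{there is a mixing
Poisson suspension that has simple singular spectrum and a Bernoulli homoclinic
flow.} The purpose of this note is to simplify the proof of that theorem
(Theorem \ref{main} below).

The main difficulty is to find a mixing $T$ for which $\exp(U)$ has simple
spectrum. For this step \cite{R14} refers to the forcing of mixing, a method
used for probability spaces in \cite{R07}, \cite{Ag} and for infinite measure
by Danilenko and Ryzhikov \cite[Theorem 0.4]{DR}. One constructs a sequence of
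non-mixing transformations and derives their spectral properties from weak
limits of powers. One then follows each construction long enough for these
properties to survive in a mixing limit.

Here $T$ is written down at once, and a single formula for its correlations is
all we need to know about it. Let $h_j$ be the heights of the towers and
$\sigma$ the spectral measure. We show that for $\sigma^{\otimes d}$-almost
every $(z_1,\dots,z_d)$ the average of $(z_1\cdots z_d)^{h_j}$ over the $k$-th
block of stages equals
$$\frac{(k+\bar z_1)\cdots(k+\bar z_d)}{k^{2d}}$$
up to an error smaller than every power of $1/k$. Hence the product
$z_1\cdots z_d$ determines a rational function, whose zeros give back $d$ and
the factors. No auxiliary transformations, stopping times or cyclic vectors for
symmetric powers are needed.

Several ideas are borrowed. Columns placed far apart, to make mixing evident,
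come from the Sidon constructions of \cite{R14}. The use of infinitely many
operators $aI+bU$ to treat symmetric powers is due to Ageev and Ryzhikov; see
\cite{R07}, \cite{Ag} and \cite[Theorem 5.1]{Ro}. Laws of large numbers for
lacunary characters are classical in the theory of Riesz products \cite{P}.
Averages over long blocks of stages give singular spectra in \cite{R23},
\cite{R24}. The closest work is that of Vereshchagina and Ryzhikov \cite{VR}.
They average $T^{h_j}\otimes T^{h_j}$ over such blocks, with orthogonal errors,
and obtain explicit mixing examples in which $U^{\odot2}$ has simple spectrum.
What we add is a choice of spacers and the rational function argument. Together
these settle all symmetric powers, their mutual disjointness and their
singularity in one step.

For the flow we keep the principle of \cite[\S6]{R14}: a dissipative
transformation should almost preserve the remote pieces of the space. We choose
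these pieces to be long horizontal rectangles. The argument then uses no
property of $T$ other than mixing.

\section{The rank-one construction}

We use the usual cutting and stacking. The tower of stage $j$ consists of
disjoint intervals $E_j,TE_j,\dots,T^{h_j-1}E_j$, called levels, and $T$
translates each level except the last onto the next. This tower is cut into
columns of equal width. The columns are placed in the tower of stage $j+1$ with
their bases at heights $c\in C_j$, and the remaining levels are filled with new
intervals. Thus
\begin{equation}\label{base}
E_j=\bigsqcup_{c\in C_j}T^cE_{j+1}.
\end{equation}

\textbf{The parameters.} Let $k_1\le k_2\le\dots$ list the integers $k\ge2$,
with $k$ repeated $2^k$ times, and put $J_k=\{j:k_j=k\}$. Start with $h_1=10$
and $\mu(E_1)=1$. At stage $j$ write $k=k_j$ and define
$$c_l=lh_j\quad(0\le l\le k),\qquad c_{k+1}=(k+1)h_j+1,\qquad
c_{l+1}=10c_l\quad(l\ge k+1),$$
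$$C_j=\{c_0,c_1,\dots,c_{k^2-1}\},\qquad h_{j+1}=10\max C_j .$$
So there are $k^2$ columns. The first $k$ gaps of $C_j$ equal $h_j$, the next
equals $h_j+1$, and the others exceed $2h_j$ and grow geometrically.

In the limit we get an automorphism $T$ of the union $X$ of the towers. Since
$h_{j+1}\ge10(k^2-1)h_j\ge2k^2h_j$, the measure of the tower at least doubles
at each stage, and $\mu(X)=\infty$. Let $V_j$ be the linear span of the
indicators of the levels of stage $j$. These spaces increase, and their union
is dense in $L^2(\mu)$ because the lengths of the levels tend to $0$.

\section{Correlations and mixing}

Fix $i\ge1$ and put $\gamma(t)=\mu(T^tE_i\cap E_i)$ for $t\in\Z$.

\begin{lemma}\label{rec}
If $j\ge i$ and $|t|\le h_{j+1}/2$, then
\begin{equation}\label{recursion}
\gamma(t)=\frac1{k_j^2}
\sum_{\substack{c,c'\in C_j\\ |t+c-c'|<h_j/2}}\gamma(t+c-c').
\end{equation}
\end{lemma}

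\begin{proof}
By \eqref{base}, $E_i=\bigsqcup_{a\in L_j}T^aE_j$, where $L_i=\{0\}$ and
$L_{j+1}=L_j+C_j$, all the sums being distinct. We have $L_j\subset[0,h_j/4]$
by induction, since $h_j/4+\max C_j\le2\max C_j\le h_{j+1}/4$. Put
$$\gamma_j(t)=\mu(E_j)\cdot\#\{(a,a')\in L_j\times L_j:\ a+t=a'\}.$$
Then $\gamma_j(t)=0$ for $|t|>h_j/4$. Also $\gamma_j(t)=\gamma(t)$ for
$|t|\le h_j/2$, because $\mu(T^nE_j\cap E_j)=0$ for $0<|n|<h_j$. Finally,
$L_{j+1}=L_j+C_j$ gives
$$\gamma_{j+1}(t)=k_j^{-2}\sum_{c,c'\in C_j}\gamma_j(t+c-c').$$
These three facts yield \eqref{recursion}.
\end{proof}

\begin{lemma}\label{mix}
The transformation $T$ is mixing, and $1_{E_1}$ is a cyclic vector for $U$.
\end{lemma}

\begin{proof}
Let $j\ge i$, $k=k_j$ and $h_j/2\le t\le h_{j+1}/2$. We count the pairs in
\eqref{recursion}. Each has $c'>c$. A given $c'$ occurs with at most one $c$,
since the points of $C_j$ are at least $h_j$ apart. If $c'=c_l$ with
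$l\ge k+2$, then $c'-c\in[0.9c_l,c_l]$. These intervals are more than $h_j$
apart, so at most one such $l$ occurs. Hence there are at most $k+2$ pairs, and
$$\gamma(t)\le\frac{k+2}{k^2}\,\mu(E_i).$$
As $\gamma$ is even, $\gamma(t)\to0$ when $|t|\to\infty$. Therefore
$\langle U^tf,g\rangle\to0$ for $f,g\in V_i$. Since $i$ is arbitrary,
$U^t\to0$ weakly, and $T$ is mixing.

In particular $U$ has no eigenvectors, so its spectral measures have no atoms.
By \eqref{base}, $1_{E_1}=P(U)1_{E_j}$ for a nonzero polynomial $P$, and
$P\ne0$ almost everywhere for the spectral measure of $1_{E_j}$. Thus $1_{E_1}$
and $1_{E_j}$ generate the same cyclic subspace. This subspace contains $V_j$
for every $j$, so it is $L^2(\mu)$.
\end{proof}

From now on $i=1$. Let $\sigma$ be the probability measure on the unit circle
$\T$ with $\int z^t\,d\sigma=\gamma(t)$. By Lemma \ref{mix} we may regard $U$
as multiplication by $z$ in $L^2(\sigma)$.

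\begin{lemma}\label{key}
For every $j$ and every integer $s$ with $|s|\le h_j/4$,
$$\int z^{h_j}\,z^s\,d\sigma=\int\frac{k_j+\bar z}{k_j^2}\,z^s\,d\sigma .$$
\end{lemma}

\begin{proof}
Take $t=h_j+s$ in \eqref{recursion}. Only pairs with $0<c'-c<2h_j$ can occur.
These are the $k_j$ pairs with difference $h_j$ and the one pair with
difference $h_j+1$. All of them do occur, since $|s|+1<h_j/2$. Hence
$\gamma(h_j+s)=k_j^{-2}\bigl(k_j\gamma(s)+\gamma(s-1)\bigr)$.
\end{proof}

\section{Homoclinic flows and Poisson suspensions}

In this section $T$ may be any mixing automorphism of $(X,\mu)$.

\begin{proposition}\label{flow}
The space $X$ can be identified $\mathrm{mod}\ 0$ with the strip
$\R\times[0,1]$, carrying Lebesgue measure, so that the flow
$S^t(x,y)=(x+t,y)$ is homoclinic to $T$.
\end{proposition}

\begin{proof}
Let $A_1,A_2,\dots$ be dense among the sets of finite measure. Partition $X$
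into sets $Z_m$ of measure $m$, and $\R$ into intervals $I_m$ of length $m$,
where $m=1,2,\dots$ By mixing, the family
$$\mathcal F_m=\{T^nA_i:\ i\le m,\ n\in\Z,\ \mu(T^nA_i\cap Z_m)>2^{-m}\}$$
is finite, so it cuts $Z_m$ into finitely many pieces. Cut $I_m\times[0,1]$
into horizontal rectangles with the same measures as these pieces, and identify
each piece with its rectangle. Now $X=\R\times[0,1]$, and for
$B\in\mathcal F_m$ the set $B\cap Z_m$ has the form $I_m\times Y$.

Fix $t$ and put $\delta(B)=\mu(S^tB\setminus B)$. This set function is
countably subadditive, and
$$\delta(B)\le\mu(B),\qquad
\delta(I_m\times Y)\le\frac{|t|}{m}\,\mu(I_m\times Y).$$
Let $B=T^nA_i$ and $m\ge i$. Either $B\in\mathcal F_m$ or
$\mu(B\cap Z_m)\le2^{-m}$. In both cases
$\delta(B\cap Z_m)\le|t|\,\mu(B\cap Z_m)/m+2^{-m}$. Summing over $m>M\ge i$ and
adding the first $M$ pieces, we obtain
$$\delta(T^nA_i)\le\mu\bigl(T^nA_i\cap(Z_1\cup\dots\cup Z_M)\bigr)
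+\frac{|t|\,\mu(A_i)}{M}+2^{-M}.$$
Let $|n|\to\infty$ and then $M\to\infty$. This shows that
$$\mu(T^{-n}S^tT^nA_i\,\triangle\,A_i)=2\delta(T^nA_i)\to0.$$
The sets $A_i$ are dense, so $T^{-n}S^tT^n\to Id$.
\end{proof}

\textbf{Poisson suspensions.} Under the measure $\mu_*$, the numbers of points
of a configuration in disjoint sets $A$ of finite measure are independent
Poisson variables with means $\mu(A)$. We use the standard Fock space
description (see \cite{N}, \cite{Ro}). There is a unitary isomorphism
$$L^2(\mu_*)\cong\bigoplus_{d\ge0}L^2(\mu)^{\odot d}$$
in which the summand $d=0$ is the constants and which, for every automorphism
$Q$ of $(X,\mu)$ with Koopman operator $U_Q$, carries the Koopman operator of
$Q_*$ to $\exp(U_Q)$. Testing on the vectors $f^{\otimes d}$ gives two
consequences. First, $T_*$ is mixing if and only if $T$ is. Second, $Q_n\to Id$
implies $(Q_n)_*\to Id$.

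\begin{proposition}\label{bern}
Every mixing Poisson suspension $T_*$ has a Bernoulli homoclinic flow.
\end{proposition}

\begin{proof}
Take $S^t$ from Proposition \ref{flow}. Then
$T_*^{-n}S^t_*T_*^n=(T^{-n}S^tT^n)_*\to Id$. For $t>0$, restrict a
configuration to each window $[nt,(n+1)t)\times[0,1]$, $n\in\Z$, and translate
the restriction back by $nt$. The resulting sequence is independent and
identically distributed, it determines the configuration, and $S^t_*$ shifts it
by one place. So $S^t_*$ and its inverse are Bernoulli shifts.
\end{proof}

\section{A Poisson suspension with simple singular spectrum
and a Bernoulli homoclinic flow}

We return to the transformation $T$ of Section 2. Call a sequence $(a_k)$
\emph{negligible} if $k^pa_k\to0$ for every $p\ge1$.

\begin{lemma}\label{lln}
Let $u_1,u_2,\dots$ be pairwise orthogonal functions on a probability space,
with $|u_j|\le2$. Then the sequence $a_k=2^{-k}\sum_{j\in J_k}u_j$ is almost
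surely negligible.
\end{lemma}

\begin{proof}
Orthogonality gives $\|a_k\|_2^2\le4\cdot2^{-k}$. Hence $\sum_kk^{2p}|a_k|^2$
is integrable, and so almost surely finite, for each integer $p\ge1$.
\end{proof}

For $w\in\T$ and $z=(z_1,\dots,z_d)\in\T^d$ put
$$\Phi_k(w)=2^{-k}\sum_{j\in J_k}w^{h_j},\qquad
\pi(z)=z_1\cdots z_d,\qquad
R_z(x)=\prod_{l=1}^d\frac{x+\bar z_l}{x^2}.$$
Let $K_d$ be the set of $z\in\T^d$ for which the sequence
$\Phi_k(\pi(z))-R_z(k)$ is negligible. It is a Borel set, invariant under
permutations of the coordinates. For $d=0$ it consists of the empty tuple, for
which $\pi=1$ and $R=1$.

\begin{lemma}\label{full}
For every $d\ge1$ we have $\sigma^{\otimes d}(K_d)=1$.
\end{lemma}

\begin{proof}
Put $u_j(z)=\pi(z)^{h_j}-R_z(k_j)$. Then $|u_j|\le2$, since $k_j+1\le k_j^2$.
Lemma \ref{key}, applied in each coordinate, gives
$$\int u_j(z)\,z_1^{s_1}\cdots z_d^{s_d}\,d\sigma^{\otimes d}=0
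\qquad\text{if }\ |s_1|,\dots,|s_d|\le h_j/4.$$
For $i<j$ the function $\bar u_i$ is a linear combination of such monomials,
because its exponents lie in $\{-h_i,0,1\}$ and $h_i\le h_j/4$. Thus the $u_j$
are pairwise orthogonal, and Lemma \ref{lln} applies.
\end{proof}

\begin{proposition}\label{spec}
The operator $\exp(U)$ has simple singular spectrum.
\end{proposition}

\begin{proof}
Let $\Omega_d$ be the set $K_d$ with the order of the coordinates disregarded.
It is a standard Borel space, as one sees by listing the coordinates in order
of their arguments. Let $\nu_d$ be the image of $\sigma^{\otimes d}$ on
$\Omega_d$, and put
$$\Omega=\bigsqcup_{d\ge0}\Omega_d,\qquad \nu=\sum_{d\ge0}2^{-d}\nu_d.$$
The operator $U^{\odot d}$ is multiplication by $\pi$ on the symmetric
functions in $L^2(\sigma^{\otimes d})$. So, by Lemma \ref{full}, $\exp(U)$ is
equivalent to multiplication by $\pi$ in $L^2(\Omega,\nu)$.

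\emph{Simplicity.} Suppose that $z\in K_d$, $z'\in K_{d'}$ and
$\pi(z)=\pi(z')$. Then the sequence $R_z(k)-R_{z'}(k)$ is negligible. A nonzero
rational function behaves at infinity like a nonzero multiple of a power of
$x$, so $R_z=R_{z'}$. The zeros of $R_z$ in the complex plane are
$-\bar z_1,\dots,-\bar z_d$, counted with multiplicity. Hence $d=d'$, and $z'$
is a permutation of $z$.

Thus $\pi:\Omega\to\T$ is injective. An injective Borel map between standard
Borel spaces is a Borel isomorphism onto a Borel set
\cite[Corollary 15.2]{Ke}. Therefore $\exp(U)$ is equivalent to multiplication
by $w$ in $L^2(\T,\tau)$, where $\tau=\nu\circ\pi^{-1}$. This operator has the
cyclic vector $1$.

\emph{Singularity.} The functions $w^{h_j}$ are orthogonal for Lebesgue measure
on $\T$. By Lemma \ref{lln}, the set $N$ of those $w$ for which $\Phi_k(w)$ is
negligible has full Lebesgue measure. But for $z\in K_d$ we have
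$$\lim_k k^d\,\Phi_k(\pi(z))=\lim_k k^dR_z(k)=1,$$
so $\pi(z)\notin N$. Hence $\tau(N)=0$.
\end{proof}

\begin{theorem}\label{main}
For the transformation $T$ of Section 2, the Poisson suspension $T_*$ is
mixing, its spectrum is simple and singular, and it has a Bernoulli homoclinic
flow.
\end{theorem}

\begin{proof}
Mixing follows from Lemma \ref{mix}, the spectral properties from
Proposition \ref{spec}, and the flow from Proposition \ref{bern}.
\end{proof}

\noindent\textbf{Remark.} Singular spectrum forces zero entropy, so the theorem
includes the positive answer given in \cite{R14} to Gordin's question on
ergodic homoclinic flows. The closing remark of \cite{R14} asks whether every
mixing Poisson suspension has a Bernoulli homoclinic element. For single
automorphisms this follows from \cite{R19}, where Dye's theorem is used to show
that an ergodic homoclinic group contains a copy of every ergodic automorphism.
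Proposition \ref{bern} gives a whole flow, by a direct construction.

\end{document}
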